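\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{propos}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\SPL}{\mathrm{SPL}}
\DeclareMathOperator{\Lk}{link}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sg}{sg}

\title{The multiplicity in the realization of prescribed sets of links of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Gaifullin proved that some multiple of any balanced set of oriented $(n-1)$-dimensional combinatorial spheres is, up to pairs $(Z,-Z)$, the set of links of vertices of a combinatorial manifold. We give an explicit multiplicity that works for all balanced sets of spheres with at most $m$ vertices each. It is exponential in $m$. When $n$ is divisible by $4$, its exponential rate is optimal: the logarithm of the least such multiplicity is asymptotic to $\bigl(1+\frac12+\dots+\frac1{n/2-1}\bigr)m$. The lower bound comes from Pontryagin numbers. We also show that these are not the only obstructions to realization. In dimension $10$, every sufficiently large prime divides the least multiplicity of some balanced set.
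\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{combinatorial sphere} we mean a piecewise linear (PL) triangulation of the standard sphere, and by a \emph{combinatorial manifold} a PL triangulation of a closed PL manifold, possibly disconnected. Let $\T_n$ be the Abelian group generated by the isomorphism classes of oriented $(n-1)$-dimensional combinatorial spheres, where reversal of orientation changes the sign. For an oriented $n$-dimensional combinatorial manifold $K$, let $dK\in\T_n$ be the sum of the links of its vertices. Applied to spheres, $d$ makes $\T_*$ a chain complex~\cite{Gai04}. A set with repetitions $Y_1,\dots,Y_k$ of oriented $(n-1)$-dimensional combinatorial spheres is \emph{balanced} if $Y_1+\dots+Y_k$ is a cycle. Throughout, $n\geqslant2$.

Call a positive integer $r$ \emph{admissible} for this set if there is an oriented combinatorial manifold whose set of links of vertices is
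$$
\underbrace{Y_1,\dots,Y_1}_{r},\dots,\underbrace{Y_k,\dots,Y_k}_{r},Z_1,\dots,Z_l,-Z_1,\dots,-Z_l
$$
for some spheres $Z_i$. A.\,A.~Gaifullin asked when $r=1$ is admissible~\cite[Question~1.2]{Gai08}. His main theorem~\cite[Theorem~1.1]{Gai08} says that every balanced set has an admissible number. The number given by his general construction is a multiple of the factorial of the total number of vertices of $Y_1\sqcup\dots\sqcup Y_k$.

\begin{question}
How large is the least number $R(n,m)$ that is admissible for all balanced sets of $(n-1)$-dimensional spheres with at most $m$ vertices each?
\end{question}

Let $\ell(x)$ be the least common multiple of the positive integers not exceeding $x$, and let $\pi_i^s$ be the stable homotopy groups of spheres. We put
$$
h=\Bigl\lfloor\frac{n-1}2\Bigr\rfloor,\qquad c_n=2\prod_{i=1}^{n-1}|\pi_i^s|.
$$

\begin{theorem}\label{upper}
The number $R(n,m)$ divides
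$$
c_n\prod_{\substack{p\leqslant n+1\\ p\text{ prime}}}p^{\,n^2\lfloor\log_p(m+1)\rfloor}\cdot\prod_{j=1}^{h}\ell\Bigl(\frac{m+1}{j}\Bigr).
$$
\end{theorem}

For fixed $n$ the first product grows polynomially in $m$, so the second one is the main term. The next theorem gives a matching lower bound.

\begin{theorem}\label{lower}
Suppose $4$ divides $n$. There is a positive integer $b_n$ with the following property. For any integers $q_1,\dots,q_h\geqslant3$ there is a balanced set of $(n-1)$-dimensional spheres, with at most $q_1+\dots+q_h+n+7$ vertices each, such that $q_1\cdots q_h$ divides $b_nr$ for every admissible $r$.
\end{theorem}

\begin{corr}\label{asymp}
If $4$ divides $n$, then
$$
\lim_{m\to\infty}\frac{\log R(n,m)}{m}=1+\frac12+\dots+\frac1{n/2-1}.
$$
\end{corr}

By~\cite[Corollary~3.1]{Gai08}, the map $K\mapsto dK$ induces a ring isomorphism
\begin{equation}\label{rat}
\Omega_*^{\SPL}\otimes\Q\cong H_*(\T_*)\otimes\Q,
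\end{equation}
where $\Omega_*^{\SPL}$ is the oriented PL cobordism ring. So a balanced set has rational Pontryagin numbers, and Theorem~\ref{lower} is proved by making one of them equal to $\pm1/(q_1\cdots q_h)$. One might hope that $r=1$ is admissible whenever the Pontryagin numbers are those of a manifold. In particular, this would give $R(n,m)=1$ for $n$ not divisible by $4$. This is false, and no multiplicity depending only on $n$ can replace $r=1$ here.

\begin{theorem}\label{ten}
For every sufficiently large prime $p$ there is a balanced set of $9$-dimensional spheres all of whose admissible numbers are divisible by $p$. In particular, $R(10,m)\to\infty$ as $m\to\infty$.
\end{theorem}

We do not determine the rate of growth of $R(n,m)$ for $n$ not divisible by $4$. Also, unlike the proof in~\cite{Gai08}, our proof of Theorem~\ref{upper} uses homotopy theory and is not an explicit construction.

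The closest earlier estimates concern the denominators of local formulae for Pontryagin classes. Gaifullin~\cite{Gai04} bounded them from above in terms of a factorial and, for the first Pontryagin class, from below by a least common multiple of consecutive integers. The lower bound for $n=4$ should thus be credited to that paper. Upper bounds on denominators do not by themselves bound $r$, since rational local formulae do not see the torsion of $H_n(\T_*)$. Del Zotto, Gadde and Putrov~\cite{DGP26} have recently studied a complementary problem for coloured triangulations, namely, which cobordism classes are distinguished by sets of links.

In \S2 we realize, with multiplicity $c_n$, the cycles that come from the equivariant homology of a complex of labelled stars. Such complexes go back to N.~Levitt and C.~Rourke~\cite{LR78}. In \S3 we estimate the multiplicity needed to lift an arbitrary cycle to equivariant homology, which proves Theorem~\ref{upper}. Theorem~\ref{lower} and Corollary~\ref{asymp} are proved in \S4 by decomposing the Hopf disc bundle into simple cells. Theorem~\ref{ten} is proved in \S5 by means of non-linear actions of $(\Z/p)^3$ on the $5$-sphere.

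\section{Realization of equivariant classes}

\subsection{Basic definitions}
The empty complex is regarded as a sphere of dimension $-1$, and $\T_0=\Z$. A cycle of $\T_*$ is \emph{realizable} if it equals $dK$ for an oriented combinatorial manifold $K$. Realizable cycles form a group containing the boundaries. Their homology classes form the image of a homomorphism $\Omega_n^{\SPL}\to H_n(\T_*)$, see~\cite[Proposition~3.3]{Gai08}.

A number $r$ is admissible for $Y_1,\dots,Y_k$ if and only if $r\sum Y_i$ is realizable. Indeed, suppose $dK=r\sum Y_i$. Add to $K$, for each $i$, $r$ copies of the suspension of $Y_i$ with each of its two orientations. The set of links now contains $r$ copies of the given set. The remaining links have zero sum in $\T_n$, so they split into pairs $(Z,-Z)$.

Let a finite group $G$ act on a finite simplicial complex $P$. A \emph{star} in $P$ is a pair $s=(\sigma,Y)$ consisting of a nonempty simplex $\sigma$ and a combinatorial sphere $Y$ with $\sigma*Y\subset P$. Its dimension is $\dim(\sigma*Y)$. A \emph{system} is a $G$-invariant set $\Sigma$ of stars of the same dimension that contains, together with $(\sigma,Y)$, all stars $(\sigma*\tau,\Lk_Y\tau)$. Let $C_j(\Sigma)$ be generated by the stars in $\Sigma$ with $Y$ oriented and of dimension $j-1$, where reversal of orientation changes the sign. We put
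$$
d(\sigma,Y)=\sum_{v}(\sigma*v,\Lk_Yv),
$$
the sum being over the vertices of $Y$. The map $(\sigma,Y)\mapsto Y$ is a $G$-invariant chain map $C_*(\Sigma)\to\T_*$.

Let $X=X(\Sigma)$ be the set of pairs consisting of an interior point $x$ of $\sigma$ and the germ of $|\sigma*Y|$ at $x$, where $(\sigma,Y)\in\Sigma$. The open star $O_s$ of $\sigma$ in $\sigma*Y$ is naturally a subset of $X$. With these subsets as charts, $X$ is a PL manifold, possibly non-Hausdorff, and the projection $\pi:X\to|P|$ is locally injective. For example, an invariant open union of open simplices of $P$ that is a PL manifold is the space of a system.

The cell of $\sigma*Y$ dual to $\sigma$ lies in $O_s$. These cells form a cell complex with chain complex $C_*(\Sigma)$, and its map to $X$ is a homology isomorphism. To see this, forget the action. If $\Sigma$ is generated by one star, both spaces are contractible. Otherwise a nonempty $\Sigma$ is a union of two proper subsystems, and we use induction and the Mayer--Vietoris sequence.

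Let $F_G$ be a free resolution of $\Z$ over $\Z[G]$, and denote coinvariants by a subscript. We obtain a homomorphism on Borel equivariant homology,
$$
\lambda:H_*^G(X)\cong H_*\bigl(C_*(\Sigma)\otimes_GF_G\bigr)\longrightarrow H_*\bigl(C_*(\Sigma)_G\bigr)\longrightarrow H_*(\T_*).
$$
It commutes with inclusions of subsystems.

\subsection{Invariance of $\lambda$}
An invariant subdivision of $P$ turns $\Sigma$ into another system with the same space. The following proposition is an equivariant version of invariance properties established in~\cite{Gai04}.

\begin{propos}\label{inv}
The homomorphism $\lambda$ does not change if we

\textup{1)} pass to an invariant subdivision of $P$;

\textup{2)} replace $X$ by $X\times(0,1)$, lying over a triangulation of $|P|\times[0,1]$;

\textup{3)} replace $P$ by $P*\Delta$ and every star $(\sigma,Y)$ by $(\sigma*\Delta,Y)$, where $\Delta$ is the simplex on a finite $G$-set $V$. This replaces $X$ by a space equivariantly homeomorphic to $X\times\R^V$.
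\end{propos}

\begin{proof}
In 3) the chain complex and its map to $\T_*$ stay the same. The projection onto $X$ takes each chart to the corresponding chart, so it induces the identity of this complex on homology.

Now let $P_1$ be an invariant subdivision of $P$. Triangulate $|P|\times[0,1]$ with $P$ at the bottom and $P_1$ at the top, by coning the prisms $\sigma\times[0,1]$ from their centres in order of increasing dimension. Attach cones to both ends. The stars over $X$ form a system with space $X\times\R$. It has a subsystem with space $X\times(0,1)$. It also has two subsystems, in the cones, that are obtained from the systems in $P$ and $P_1$ by operation~3) with $\Delta$ a point. The three inclusions are equivariant homotopy equivalences over $X$. This proves 1) and~2).
\end{proof}

\subsection{Passing to a closed manifold}

\begin{propos}\label{real}
For every system and every $z\in H_n^G(X)$, the class $c_n\lambda(z)$ is realizable.
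\end{propos}

\begin{proof}
We first get rid of the action and of the non-Hausdorff points. The class $z$ comes from a finite free $G$-simplicial complex $Z$ by a $G$-map $\varphi:Z\to X$. Embed $Z$ equivariantly in a permutation representation $\R^V$. By Proposition~\ref{inv} we may replace $X$ by $X\times\R^V$ and $\varphi$ by its graph. So we may assume that $\pi\varphi$ is injective and that $N=\dim X>2n$.

The pairs $(x,y)\in X\times X$ with $x=y$ or $\pi x\ne\pi y$ form an open set, since $\pi$ is locally injective. This set contains $\varphi(Z)\times\varphi(Z)$. By compactness, $\varphi(Z)$ has an open neighbourhood $W$ on which $\pi$ is injective. Shrinking $W$, we make it invariant with free action.

After a sufficiently fine subdivision, the closed star of each simplex of $X$ meeting $\varphi(Z)$ lies in the intersection of $W$ with one of the old charts. These closed stars form a finite complex $P_0$, which $\pi$ identifies with a subcomplex of $P$. The corresponding open stars form an open manifold $U\subset P_0$ containing $\varphi(Z)$. After a further subdivision, $P_0\to P_0/G$ is a simplicial covering preserving links. Hence $\lambda(z)$ comes from the ordinary homology of the manifold $U/G$. Take a compact regular neighbourhood of the support of a representing cycle, and let $W_0$ be its orientation double cover. Then $2\lambda(z)=\lambda(z_0)$ for some $z_0\in H_n(\operatorname{int}W_0)$.

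The rest follows the Rokhlin--Schwartz--Thom construction. Consider the class in $H^{N-n}(W_0,\partial W_0)$ dual to $z_0$. In the Atiyah--Hirzebruch spectral sequence for stable cohomotopy, the differentials of this class and of its multiples lie in subquotients of
$$
H^{N-n+i+1}(W_0,\partial W_0;\pi_i^s),\qquad 1\leqslant i\leqslant n-1.
$$
So its multiple by $c_n/2$ survives. Since $N>2n$, this multiple is induced by a map $(W_0,\partial W_0)\to(S^{N-n},*)$, which we make simplicial. The preimage of a small cube inside a top simplex is $M\times[0,1]^{N-n}$, where $M$ is a closed oriented PL manifold representing $(c_n/2)z_0$. Subdivide so that this preimage is a subcomplex. Parts 1) and 2) of Proposition~\ref{inv} show that $\lambda[M]=[dK]$ for a triangulation $K$ of $M$. Thus $c_n\lambda(z)=[dK]$.
\end{proof}

\section{The upper bound}

\subsection{Reduction to homology of groups}
For a non-negative chain complex $K$ of modules over a finite group $\Gamma$, put
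$$
Q(\Gamma;K)=\operatorname{coker}\bigl(H_n(K\otimes_\Gamma F_\Gamma)\to H_n(K_\Gamma)\bigr).
$$
The norm map $K_\Gamma\to K$ shows that $|\Gamma|$ annihilates this group. By transfer, its $p$-part is a quotient of $Q(S;K)$, where $S$ is a Sylow $p$-subgroup.

Let $D$ be the kernel of the surjection $K\otimes_\Gamma F_\Gamma\to K_\Gamma$. Then $Q(\Gamma;K)$ embeds in $H_{n-1}(D)$. The $j$th column of the double complex $D$ has homology $H_q(\Gamma;K_j)$ in degrees $q\geqslant1$, and zero homology in degree $0$. Let $\Phi_j\subset H_{n-1}(D)$ be the subgroup represented by cycles in the columns with numbers at most $j$. Then
\begin{equation}\label{filt}
\Phi_{n-2}=H_{n-1}(D),\qquad \Phi_j/\Phi_{j-1}\text{ is a subquotient of }H_{n-1-j}(\Gamma;K_j).
\end{equation}

Put $\mu=m+1$, and let $G$ be the symmetric group of degree $\mu$. Let $P$ be a simplex with $\mu$ vertices permuted by $G$ and $n+1$ further fixed vertices, which span a face $\sigma_0$. Let $C$ be the chain complex of the system of all $n$-dimensional stars in $P$.

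Given a balanced set of spheres $Y_i$ with at most $m$ vertices, embed each cone over $Y_i$ in $P$ using only the first $\mu$ vertices. Two oriented stars on these vertices lie in the same orbit exactly when their spheres are isomorphic. So we obtain a cycle of $C_G$ that maps to $\sum Y_i$. By Proposition~\ref{real}, \emph{the number $R(n,m)$ divides $c_n$ times the exponent of $Q(G;C)$}.

Fix a prime $p$ and put $a=\lfloor\log_p\mu\rfloor$. A Sylow $p$-subgroup $S\subset G$ is a product of iterated wreath products of $\Z/p$. It therefore has a series of normal subgroups
$$
1=N_0\subset N_1\subset\dots\subset N_a=S,\qquad N_i/N_{i-1}\cong(\Z/p)^{\lfloor\mu/p^i\rfloor}.
$$

\subsection{Small primes}
Let $H\subset S$, and let $\Z^\pm$ be $\Z$ with any action of $H$. Then $p^{a(q+1)}$ annihilates $H_q(H;\Z^\pm)$ for $q\geqslant1$. This follows by induction on the length of the series, using the Hochschild--Serre spectral sequence of $N=H\cap N_1$. Indeed, $p$ annihilates $H_j(N;\Z^\pm)$ unless $j=0$ and $N$ acts trivially, and in that case the induction hypothesis applies to $H/N$.

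Each $C_j$ is a sum of modules induced from modules $\Z^\pm$. Since $\sum_{q=1}^{n-1}(q+1)\leqslant n^2$, it follows from~\eqref{filt} that $p^{an^2}$ annihilates $Q(S;C)$. We use this bound for $p\leqslant n+1$.

\subsection{Large primes}
The key fact is that one factor $p$ pays for two steps of the filtration~\eqref{filt}. It is proved in section~3.4.

\begin{propos}\label{two}
Let $\Gamma$ be a finite $p$-group, where $p>n+1$. Let $K$ be a non-negative complex of permutation $\Gamma$-modules with elementary Abelian stabilizers. If $d:K_1\to K_0$ has an equivariant section, then $p^h$ annihilates $Q(\Gamma;K)$.
\end{propos}

Let $p>n+1$. As $p$ is odd, the $C_j$ are permutation $S$-modules. We have $C=\Z\sigma_0\oplus\bar C$, where $\bar C_j=C_j$ for $j>0$ and $\bar C_0$ has the basis $\sigma-\sigma_0$, with $\sigma$ running over the other $n$-simplices of $P$. Clearly $Q(S;C)=Q(S;\bar C)$.

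The stabilizer of $\sigma$ in $S$ fixes its vertices, since $p>n+1$. Exchanging one vertex at a time, we join $\sigma$ to $\sigma_0$ by a $1$-chain of $C$ that uses only vertices of $\sigma\cup\sigma_0$. This chain is fixed by the stabilizer. Hence $d:\bar C_1\to\bar C_0$ has an equivariant section.

For $1\leqslant i\leqslant a$, apply Proposition~\ref{two} to $\Gamma=S/N_{i-1}$ and $K=\bar C_{N_{i-1}}\otimes F_{S/N_i}$. The stabilizers lie in $N_i/N_{i-1}$, and the section is inherited from $\bar C$. We find that $p^h$ annihilates the cokernel of
$$
H_n\bigl(\bar C_{N_{i-1}}\otimes_{S/N_{i-1}}F_{S/N_{i-1}}\bigr)\longrightarrow H_n\bigl(\bar C_{N_i}\otimes_{S/N_i}F_{S/N_i}\bigr).
$$
For $i=a$ the cokernel is also annihilated by $|\Gamma|=p^{\lfloor\mu/p^a\rfloor}$. For $i<a$ we have $\lfloor\mu/p^i\rfloor\geqslant p>h$. The composite of these $a$ maps has cokernel $Q(S;\bar C)$. This group is therefore annihilated by $p$ to the power
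$$
\sum_{i\geqslant1}\min\bigl(h,\lfloor\mu/p^i\rfloor\bigr)=\#\{(i,j): i\geqslant1,\ 1\leqslant j\leqslant h,\ p^i\leqslant\mu/j\}.
$$
This is the exponent of $p$ in $\prod_{j=1}^h\ell(\mu/j)$. Together with section~3.2, this proves Theorem~\ref{upper}.

\subsection{Proof of Proposition~\ref{two}}
Let $H$ be an elementary Abelian $p$-group. For $q\geqslant1$ the group $H_q(H;\Z)$ is annihilated by $p$, and so it embeds in $H_q(H;\F_p)$. We first construct, for $1\leqslant q<p$, a natural section
$$
\nu:H_q(H;\Z)\to H_{q+1}(H;\F_p)
$$
of the integral Bockstein homomorphism.

The ring $H^*(H;\F_p)$ is the free graded commutative algebra on $H^1\oplus\beta H^1$, where $\beta$ is the Bockstein modulo $p$. Let $\kappa$ be the derivation of degree $-1$ with $\kappa u=0$ and $\kappa\beta u=u$ for $u\in H^1$. Then $w=\beta\kappa+\kappa\beta$ multiplies a monomial by the number of its factors. So $w$ commutes with $\beta$ and is invertible in degrees $1,\dots,p-1$. Pass to the transposed operators on homology. If $x$ is the reduction of an integral class, then $\beta x=0$, and hence $\beta\kappa w^{-1}x=x$. So we can take $\nu=\kappa w^{-1}$, up to a sign depending on $q$.

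By Shapiro's lemma we obtain $\nu:H_q(\Gamma;K_j)\to H_{q+1}(\Gamma;K_j/p)$. This commutes with the maps induced by $d$. Indeed, those maps are integral combinations of composites of transfers, conjugations and inclusions between stabilizers and their subgroups. The section is natural for the last two. The transfer from $H$ to a proper subgroup $H'$ vanishes on both sides, because $H'\subset H$ is split and so is injective on homology.

We claim that $p\Phi_j\subset\Phi_{j-2}$ for $1\leqslant j\leqslant n-2$. Write the differential of $D$ as $d+\partial$. Take a cycle $x+x'+\cdots$, with $x$ in column $j$ and $x'$ in column $j-1$. Then $\partial x=0$ and $dx=-\partial x'$. Choose $y$ in column $j$ such that $\partial y=px$ and the reduction of $y$ represents $\nu[x]$. Our cycle multiplied by $p$ is homologous to a cycle with leading term $px'-dy$, which lies in column $j-1$. Modulo $p$ this term represents
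$$
\pm d_*\nu[x]=\pm\nu d_*[x]=0.
$$
As reduction is injective, the term is a $\partial$-boundary. The claim follows.

The section of $d:K_1\to K_0$ makes $d$ surjective on the homology of column $0$, so $\Phi_0=0$. Since $2h\geqslant n-2$, we conclude that $p^h\Phi_{n-2}=0$. \qed

\section{The lower bound}

In this section $4$ divides $n$, so that $n=2h+2$. Following~\cite[section~4.1]{Gai08}, a \emph{simple cell} is a ball whose boundary carries the decomposition dual to a combinatorial sphere. Its facets correspond to the vertices of that sphere. For a complex $W$ of simple cells, passing to the dual spheres gives a chain map $C_*(W)\to\T_*$.

\subsection{A decomposition of the Hopf disc bundle}
We describe a circle bundle by a family of polygons, as is done in the theory of local formulae for its Chern class (see~\cite{MS17}). The point here is to control both the symmetry and the number of facets.

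Let $\pi:S\to B$ be the Hopf bundle, where $S$ is the unit sphere of $\C^{h+2}$ and $B=\C P^{h+1}$. Let $W$ be the associated disc bundle. The group $A=\prod_{i=1}^h\Z/q_i$ acts on these spaces, multiplying the first $h$ coordinates by roots of unity. Put $q_{h+1}=q_{h+2}=3$. Choose a fine invariant smooth triangulation of $B$ in which the hyperplane $B_0=\{z_{h+2}=0\}$ is a subcomplex. After a barycentric subdivision, the vertices of any simplex lie in distinct orbits.

For $1\leqslant i\leqslant h+2$, approximate $|z_i|^2$ by an invariant function $t_i$ on $B$ that is affine on simplices. Put $B_i=\{t_i=\max_l t_l\}$. Let $K_i$ be the union of the simplices on which $|z_i|^2\geqslant1/(2h+4)$. If the triangulation is fine enough, $K_i$ contains every simplex meeting $B_i$. On $\pi^{-1}(K_i)$ we use the angular coordinate
$$
\theta_i=\frac{\arg z_i}{2\pi}+\varepsilon_i\in\R/\Z,
$$
where $\varepsilon_i$ is an invariant real function on $K_i$. We give the $\varepsilon_i$ small values at the vertices and extend them by induction on skeleta, so that each $\theta_i-\theta_l$ is affine, with oscillation less than $1/3$, on every simplex of $K_i\cap K_l$. (On a given simplex, extend one of the functions arbitrarily. The others are then determined.) The values of $t_i$ and $\varepsilon_i$ at the vertices are chosen generically. Invariance imposes no relation among the values on one simplex.

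Regard the circle of values of $\theta_i$ as a regular $q_i$-gon. Take a simplex $\sigma$ of $B$, a nonempty set $J$ of indices, and a vertex or closed edge $e_i$ of the $q_i$-gon for each $i\in J$. Consider the set
\begin{equation}\label{cells}
\{y\in\pi^{-1}(\sigma):\ \pi y\in B_i\text{ and }\theta_i(y)\in e_i\text{ for all }i\in J\}.
\end{equation}
Fix $i\in J$ and use $(\pi y,\theta_i)$ as coordinates. On $\sigma\times e_i$ each $\theta_l$ ranges over an interval of length less than $2/3$, which meets at most one lift of $e_l$ to $\R$. Hence~\eqref{cells} is a convex polytope. By genericity it is either empty or of dimension
$$
\dim\sigma+1-(|J|-1)-\#\{i\in J:e_i\text{ is a vertex}\},
$$
and its boundary is the union of the smaller sets~\eqref{cells} contained in it. These sets, together with the preimages $W_\sigma\cong\sigma\times D^2$ of the simplices, form an invariant regular cell decomposition of $W$.

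The facets of $W_\sigma$ are the cells $W_\tau$ for the facets $\tau$ of $\sigma$, and the nonempty sets~\eqref{cells} given by one index and one edge. The intersection of $k$ distinct facets is empty or is a single face of codimension $k$, and every proper face arises in this way. So the barycentric subdivision of the nerve of the facets is a PL triangulation of $\partial(\sigma\times D^2)$. Thus $W_\sigma$ is a simple cell, and so are its faces. Each of them has at most
\begin{equation}\label{count}
(n+1)+q_1+\dots+q_h+6
\end{equation}
facets. We give $W$ the PL structure of the barycentric subdivision. Then $W$ is a block bundle over $B$ with fibre $D^2$, and hence a PL manifold with boundary $S$.

\subsection{The Pontryagin number of the zero section}
Let $s$ be the rational characteristic class of degree $n$ given by the sum of the $(n/4)$th powers of the Pontryagin roots. It is additive under Whitney sums. On the Hopf line bundle $\eta$ it takes the value $c_1(\eta)^{n/2}$.

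We use Gaifullin's theorem on local formulae (\cite{Gai04}; see also~\cite[Proposition~5.1]{Gai08}). It gives a cocycle $f:\T_n\to\Q$ such that, for every oriented combinatorial manifold $K$, the chain $f_\sharp(K)=\sum f(\Lk\sigma)\sigma$ is a cycle dual to $s(K)$. Here the sum is over the simplices of codimension $n$. For a complex $Z$ of simple cells, let $f_Z\in H^n(Z;\Q)$ be the class of the pullback of $f$. Thus $f_{B^*}=s(B)$, where $B^*$ is the decomposition of $B$ into dual cells $D\sigma$.

\begin{propos}\label{pont}
We have $\langle f_W,[B]\rangle=\pm1$, where $B\subset W$ is the zero section.
\end{propos}

\begin{proof}
Let $K$ be the standard cubic subdivision of the double of $W$. Its cubes correspond to the pairs of cells $F\subset F_1$. A simplex of the barycentric subdivision $K'$ is a chain of cubes $c_0\subset\dots\subset c_k$. Unless $\dim c_i=i$ for all $i$, its link has a nonempty join factor that is the subdivided boundary of a cube or of a simplex. Such a link has an orientation-reversing automorphism, so $f$ vanishes on it. Hence $f_\sharp(K')$ is the subdivision of the cubic chain $\sum f((\Lk c)')c$, as in~\cite[section~4.8]{Gai08}.

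The cell dual to the cube $F\subset W_\sigma$ is the simple cell $F\times D\sigma$. These cells form a complex $Z\subset W$, which is a deformation retract of the interior of $W$. The cocycle $Y\mapsto f(Y')$ is cohomologous to $f$ by~\cite[Proposition~2.13]{Gai08}. So the preceding paragraph gives $f_Z=s(W)|_Z$.

On the other hand, $Z$ is a subcomplex of $W\times B^*$. Both projections $Z\to W$ and $Z\to B\subset W$ are homotopic to the inclusion, since all three maps take $F\times D\sigma$ into the contractible part of $W$ over the closed star of $\sigma$. Products of simple cells are dual to joins of spheres. By~\eqref{rat}, $f$ vanishes on the join of two cycles of positive degrees. The K\"unneth formula now gives
$$
f_{W\times B^*}=f_W\times1+1\times f_{B^*}.
$$
Identifying the cohomology of $Z$, $W$ and $B$, we obtain $s(W)=f_W+s(B)$. Also $s(W)=s(\eta)+s(B)$, by the topological invariance of rational Pontryagin classes. Thus $f_W=c_1(\eta)^{n/2}$.
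\end{proof}

\subsection{Proofs of Theorem~\ref{lower} and Corollary~\ref{asymp}}
The group $A$ acts on $B_0$ effectively and preserves its orientation. So it permutes the top simplices of $B_0$ freely. The fundamental chain of $W|_{B_0}$ therefore has the form $N\alpha$, where $\alpha\in C_n(W)$ and $N=\sum_{g\in A}g$. The chain $N\partial\alpha$ lies in $S$, and the group $C_*(W,S)_A$ is torsion-free. Hence the image of $\partial\alpha$ in $C_{n-1}(W)_A$ is a cycle of the subcomplex $C_*(S)_A$.

An element of $A$ that preserves a cell~\eqref{cells} fixes its projection to $B$ pointwise. It acts on the fibres by a rotation preserving a proper arc, so it fixes the cell pointwise. Hence $C_*(S)_A$ is the cellular chain complex of $S/A$. This quotient is a join of $h+2$ circles, that is, a sphere of dimension $n+1$. So there is a chain $\alpha_1\in C_n(S)$ such that $\alpha-\alpha_1$ becomes a cycle in $C_n(W)_A$. Let $\xi\in\T_n$ be its image. It is the sum of a balanced set of spheres whose numbers of vertices are bounded by~\eqref{count}.

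The chain $N(\alpha-\alpha_1)$ is a cycle of $W$. Under the isomorphism $H_n(W)\cong H_n(W,S)$ it goes to the generator $[W|_{B_0}]$, so it represents $\pm[B]$. Its image in $\T_n$ is $|A|\xi$. By Proposition~\ref{pont},
$$
f(\xi)=\pm\frac1{q_1\cdots q_h}.
$$
The group $\Omega_n^{\SPL}$ is finitely generated. So there is a positive integer $b_n$ such that $b_nf(dK)\in\Z$ for all oriented $n$-dimensional combinatorial manifolds $K$. If $r\xi$ is realizable, then $q_1\cdots q_h$ divides $b_nr$. Theorem~\ref{lower} is proved.

Put $m_1=m-n-7-3h$. For an odd prime $p\leqslant m_1$, take $\min(h,\lfloor m_1/p\rfloor)$ of the numbers $q_i$ equal to $p$ and the others equal to $3$. Applying Theorem~\ref{lower} for each such prime, we get
$$
\log\bigl(b_nR(n,m)\bigr)\geqslant\sum_{j=1}^h\ \sum_{3\leqslant p\leqslant m_1/j}\log p.
$$
Theorem~\ref{upper} gives $\log R(n,m)\leqslant\sum_{j=1}^h\log\ell((m+1)/j)+O(\log m)$. By the prime number theorem both bounds are asymptotic to $\sum_{j=1}^hm/j$. This proves Corollary~\ref{asymp}.

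\section{Obstructions in dimension ten}

In this section $p$ is a large prime, and all chain complexes are localized at $p$. We shall construct a nonzero homomorphism from $H_{10}(\T_*)$ to a $p$-primary torsion group. This implies Theorem~\ref{ten}. Indeed, the group $\Omega_{10}^{\SPL}$ is finite, so for large $p$ the homomorphism vanishes on realizable classes. If it is nonzero on a cycle $\xi$ and $r\xi$ is realizable, then $p$ divides $r$.

We use the following known results.

(A) Let a finite $p$-group $T$ act on a combinatorial sphere $Y$. There is a real representation $V$ of $T$ such that, for every subgroup $H$, the set $Y^H$ is a mod $p$ homology sphere of dimension $\dim V^H-1$~\cite{DH81}. It is also a mod $p$ homology manifold of that dimension~\cite[Chapter~V]{Bor60}.

(B) A free PL transformation $g$ of order $p$ of an oriented $5$-sphere $Y$ has an invariant $\rho(Y,g)\in\C$, which changes sign when the orientation is reversed or $g$ is inverted. The difference of the invariants at the two ends of a free oriented cobordism is its $g$-signature~\cite[\S\S14B, 14E]{Wal99}.

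(C) Let $E$ be an Abelian group of odd order. The multisignature $\sg$ maps the surgery obstruction group $L_6^s(E)$, with finite kernel, onto a subgroup of finite index in the group generated by the virtual characters $\chi-\bar\chi$. It commutes with restriction to subgroups~\cite[\S13A]{Wal99}.

If the action in (A) is effective, then $V$ is faithful. In particular, for $p>9$ and $\dim Y\leqslant8$, all $p$-subgroups of $\Aut Y$ are Abelian.

\subsection{Spheres with symmetries}
We define five functors of an Abelian $p$-group $T$. Put $D_1(T)=T$. Let $M_1(T)$ be generated by symbols $[g]$, $g\in T$, with relations $[kg]=k[g]$ for $k\in\Z$. Let $D_2(T)$ be the kernel of the obvious map $M_1(T)\to T$. It is generated by the elements $[g]+[g']-[g+g']$. Let $M_2(T)$ be the colimit of the groups $D_2(P)$ over the poset of subgroups $P\subset T$ of rank at most $2$. Let $D_3(T)$ be the kernel of $M_2(T)\to D_2(T)$. We have exact sequences
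\begin{equation}\label{seq}
0\to D_2\to M_1\to D_1\to0,\qquad 0\to D_3\to M_2\to D_2\to0.
\end{equation}
For elementary Abelian groups this construction is modelled on Lusztig's complex for the discrete series~\cite{Lus74}. The functor $D_i$ vanishes on groups of rank less than $i$. Multiplication by $k$ in $T$ induces multiplication by $k$ on each of the five functors.

Put $T_\infty=(\Z[1/p]/\Z)^3$, and let $E\cong\F_p^3$ be its subgroup of elements annihilated by $p$. Then $M_1(E)$ is the direct sum of the lines of $E$, and $M_2(E)$ is the direct sum of the $(p-1)$-dimensional spaces $D_2(P)$ over the planes $P\subset E$. Hence
\begin{equation}\label{dim}
\dim D_3(E)\geqslant\dim M_2(E)-\dim M_1(E)=(p^2+p+1)(p-2).
\end{equation}

\begin{propos}\label{inj}
The map $D_3(E)\to D_3(T_\infty)$ is injective.
\end{propos}

\begin{proof}
A nontrivial cyclic $p$-group has a unique maximal subgroup. So any collection of characters of the lines of $E$ extends, by induction on the order, to a compatible collection of characters of all cyclic subgroups of $T_\infty$. Thus $M_1(E)\to M_1(T_\infty)$ is injective. Since $D_2$ vanishes on cyclic groups, $M_2(T_\infty)$ splits as a direct sum indexed by the planes $P\subset E$, a subgroup of rank $2$ contributing to the summand of its intersection with $E$. The group $D_2(P)$ injects into its summand, since it injects into $M_1(T_\infty)$. Thus $M_2(E)\to M_2(T_\infty)$ is injective.
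\end{proof}

Let $F$ be one of the five functors, and let $j\leqslant9$. The group $\T_j(F)$ is generated by triples $(Y,T,a)$, where $Y$ is an oriented $(j-1)$-dimensional combinatorial sphere, $T\subset\Aut Y$ is a $p$-subgroup, and $a\in F(T)$. The triple is additive in $a$, is invariant under isomorphisms, and changes sign with the orientation. It does not change if we enlarge $T$ and replace $a$ by its image. We put
$$
d(Y,T,a)=\sum_v\bigl(\Lk v,\,T_v,\,(t_v)_*a\bigr).
$$
Here $v$ runs over representatives of the $T$-orbits of vertices, $T_v$ is the stabilizer, and $t_v:T\to T_v$ is multiplication by $[T:T_v]$.

This is compatible with an inclusion $T'\subset T$. Indeed, the $T$-orbit of $v$ splits into $[T:T_v]/[T':T'_v]$ orbits of $T'$, and they give isomorphic triples. Also $d^2=0$, because the terms of the two orderings of an edge cancel.

Let $\Aut^+Y$ be the group of orientation-preserving automorphisms, and let $T$ be its Sylow $p$-subgroup. By Burnside's fusion theorem, the triples with a given oriented $Y$ contribute the coinvariants of $F(T)$ under the group $N_{\Aut^+Y}(T)/T$, of order prime to $p$. The orientation relation then takes coinvariants of an involution. Both operations are exact, so~\eqref{seq} gives short exact sequences of complexes $\T_*(F)$.

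Let $\mathcal L_*$ be the chain complex of oriented combinatorial spheres with vertices in $\mathbb N$, where isomorphic spheres are not identified. The group $S_\infty$ of finitary permutations acts on it. The stabilizer of $Y$ is $\Aut Y\times S_\infty$, and $H_1(S_\infty)=\Z/2$. So Shapiro's lemma gives
$$
H_0(S_\infty;\mathcal L_j)=\T_j,\qquad H_1(S_\infty;\mathcal L_j)=\T_j(D_1)\quad(j\leqslant9).
$$
The differentials agree, since $t_v$ is the transfer on $H_1$. The differential $d^2:E^2_{10,0}\to E^2_{8,1}$ of the spectral sequence with $E^1_{j,q}=H_q(S_\infty;\mathcal L_j)$, followed by two connecting homomorphisms, defines
$$
\gamma:H_{10}(\T_*)\to H_8(\T_*(D_1))\to H_7(\T_*(D_2))\to H_6(\T_*(D_3)).
$$

There is a parallel construction for a complex $K$ of permutation $E$-modules. Let $F(K)$ be the sum of the groups $F(E_c)$ over the orbits of basis elements $c$. An equivariant map $c\mapsto\sum n_{c'}c'$ acts on $F(E_c)$ by the sum of the maps $F(E_c)\to F(E_{c'})$ with coefficients $n_{c'}$, taken over those $c'$ for which $E_{c'}\supset E_c$. This is functorial, because the other $c'$ form $E_c$-orbits of size divisible by $p$. We have $D_1(K_j)=H_1(E;K_j)$, and we obtain natural maps $\gamma:H_{j+4}(K_E)\to H_j(D_3(K))$.

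\subsection{An invariant of actions of rank three}
Let $T$ be a $p$-group of rank at least $3$ acting effectively on an oriented combinatorial $5$-sphere $Y$. By (A) its rank is $3$, and exactly three subgroups isomorphic to $(\Z/p)^2$ have fixed points. Their fixed sets are circles.

There are $48$ ways to order and orient these circles. For each of them, the rotation numbers along the circles give a homomorphism $\chi:T\to T_\infty$, which we call a \emph{marking}. By (A), $\chi$ is injective, and $\chi^{-1}(g)$ acts freely for every $g$ in the set $E^\circ\subset E$ of vectors with no zero coordinate. So we obtain a function $\rho_\chi(g)=\rho(Y,\chi^{-1}g)$ on $E^\circ$. Let $\mathcal R$ be the free Abelian group with a basis element $[\rho]$ for each function $\rho:E^\circ\to\C$. We put
$$
\phi(Y,T,a)=\sum_\chi\chi_*a\otimes\bigl([\rho_\chi]-[-\rho_\chi]\bigr)\in D_3(T_\infty)\otimes\mathcal R,\qquad a\in D_3(T).
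$$
This respects the defining relations of $\T_6(D_3)$.

\begin{propos}
The homomorphism $\phi$ vanishes on boundaries.
\end{propos}

\begin{proof}
Consider a triple $(Y,T,a)$ with $\dim Y=6$ and $a\ne0$. By (A), $T$ has rank $3$, and its subgroup isomorphic to $E$ has exactly two fixed points $v,w$. They are vertices because $p>7$, and $T$ fixes both of them. All other stabilizers have rank at most $2$. Hence
$$
d(Y,T,a)=(\Lk v,T,a)+(\Lk w,T,a).
$$
Three subgroups isomorphic to $(\Z/p)^2$ have $2$-dimensional fixed sets. These are surfaces with the mod $p$ homology of a sphere, so they are $2$-spheres through $v$ and $w$. On each of them, the rotation numbers of $T$ at $v$ and $w$ are opposite. So the two links have the same set of markings. For $g\in E^\circ$, the element $\chi^{-1}g$ fixes only $v$ and $w$. Deleting small open cone neighbourhoods of these points gives a free cobordism with no middle homology. By (B), the functions $\rho_\chi$ of the two links are opposite, and their contributions cancel.
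\end{proof}

It remains to prove that $\phi\gamma\ne0$.

\subsection{Modifications of a linear action}
From now on $Y$ is the join of three $p$-gons, with the standard action of $E$. Call a plane of $E$ \emph{generic} if it contains no coordinate axis. All but $3p$ planes are generic. A generic plane acts on $Y$ freely outside the three polygons. Let $P_1,\dots,P_k$ be a list in which every generic plane occurs $12$ times, and put $P_0=0$.

Using (C), choose elements $x_i\in L_6^s(E)$, $0\leqslant i\leqslant k$, such that $x_i$ restricts to zero in $L_6^s(P_i)$. The multisignatures of such elements span the space of odd functions on $E$ vanishing on $P_i$. So we can arrange that no nonempty subsum of $\sg x_1,\dots,\sg x_k$ vanishes identically on $E^\circ$. We can also arrange that no signed permutation of the coordinates other than $\pm1$ preserves the function $\sg x_0$ on $E^\circ$ up to sign. For $I\subset\{1,\dots,k\}$ consider the odd function
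$$
\rho_I=\rho(Y,\cdot)+\sg x_0+\sum_{i\in I}\sg x_i
$$
on $E^\circ$. Replacing $x_0$ by a large multiple, we achieve that for all signed permutations $w$ and signs $\epsilon$
\begin{equation}\label{gen}
\epsilon\,\rho_I\circ w^{-1}=\rho_\varnothing\quad\Longleftrightarrow\quad I=\varnothing\text{ and }w=\epsilon\cdot\mathrm{id}.
\end{equation}

We realize the $x_i$ by modifications of $Y$ with disjoint supports. Choose connected $E$-invariant graphs $\Gamma_i\subset Y$ on which $E$ acts freely. Choose simply connected $P_i$-invariant $2$-polyhedra $A_i\supset\Gamma_i$ on which $P_i$ acts freely, so that the sets $EA_i$ are pairwise disjoint. This is done by induction on $i$, using general position in dimension $5$. Indeed, after deleting the earlier sets $EA_j$, the free part for $E$ is still connected. The free part for $P_i$ is still simply connected, since only sets of codimension at least $3$ have been removed from $Y$. Let $U_i$ be thin $P_i$-invariant regular neighbourhoods of the $A_i$, with the sets $EU_i$ pairwise disjoint. Let $B_i\subset\operatorname{int}U_i$ be a thin $E$-invariant regular neighbourhood of $\Gamma_i$.

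The group $\pi_1(B_i/E)$ maps onto $E$. Lift the matrix of a quadratic form representing $x_i$ to its group ring, and attach $3$-handles to $(B_i/E)\times[0,1]$ according to the lifted form. This is Wall's realization construction~\cite[Theorem~5.8]{Wal99}. As in~\cite{CS74}, the attaching of the handles does not require the lifted form to be nonsingular. We obtain an $E$-equivariant normal cobordism, relative to the boundary, from the identity of $B_i$ to a map $f_i:B_i'\to B_i$.

Put $U_i'=(U_i\setminus B_i)\cup B_i'$, extend the cobordism by a product, and divide by $P_i$. We have $\pi_1(U_i/P_i)=P_i$, and over this group the form is the restriction of the form representing $x_i$. So $U_i'/P_i\to U_i/P_i$ is a simple homotopy equivalence, and the cobordism has zero surgery obstruction. Surgery and the $s$-cobordism theorem give a $P_i$-equivariant PL homeomorphism $\psi_i:U_i\to U_i'$, identical on the boundary. They also give a $P_i$-equivariant homotopy from the identity to $f_i\psi_i$, relative to the boundary.

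Let $Y_I$ be obtained from $Y$ by replacing $B_i$ with $B_i'$ for all $i\in I\cup\{0\}$. The maps $\psi_i$ show that $Y_I$ is a PL sphere. It carries an action of $E$, whose markings are the signed permutations. By (B), its $\rho$-invariant on $E^\circ$ is $\rho_I$. Hence, by~\eqref{gen}, the coefficient of $[\rho_\varnothing]$ in
\begin{equation}\label{alt}
\phi\Bigl(\sum_I\pm(Y_I,E,a)\Bigr)
\end{equation}
is the image of $\pm2a$, for any choice of signs and of invariant triangulations. By Proposition~\ref{inj}, the element~\eqref{alt} is nonzero for every nonzero $a\in D_3(E)$.

\subsection{A family of spheres}
For $1\leqslant i\leqslant k$, let $\Theta_i$ be the graph with two fixed vertices $0,1$ joined by $p$ edges indexed by $E/P_i$. The product $\Theta=\prod\Theta_i$ is glued from cubes, and its vertices correspond to the subsets $I$.

We construct a flat $E$-equivariant bundle over $\Theta$ with fibre $Y_I$ at the vertex $I$. The transport along an edge $gP_i$ in direction $i$ is $g\psi_ig^{-1}$, extended by the identity. Transports in different directions commute, since their supports are disjoint. Let $\dot V$ be the total space, and let $V$ be the associated bundle of cones. The transports preserve the orientations of the fibres.

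There is an $E$-map $\dot V\to Y$. For $i\geqslant1$, the part of the bundle corresponding to $EU_i$ is pulled back from $\Theta_i$. On it we use the identity over $0$, the map $f_i$ over $1$, and the translates of the above homotopy over the edges. On $B_0'$ we use $f_0$, and elsewhere the identity. Taking cones and an equivariant simplicial approximation, we obtain a simplicial $E$-map
$$
u:(V,\dot V)\to(\cone Y,Y).
$$
We triangulate $V$ so that the part $V_\sigma$ over each cube $\sigma$ is a subcomplex.

For each cube $\sigma$, add to $V_\sigma$ one new vertex for every facet of $\sigma$. Join each set of new vertices to the part of $V_\sigma$ over the intersection of the corresponding facets. Away from $\dot V$ this attaches an outer collar to a manifold with corners. So, for a simplex $\tau\subset V_\sigma$ not contained in $\dot V$, its link $Y_{\sigma,\tau}$ in the enlarged complex is a combinatorial sphere. The links of the vertices of this sphere are the spheres $Y_{\sigma,\tau*v}$ and the spheres $Y_{\sigma',\tau}$, where $\sigma'$ is a facet of $\sigma$ with $\tau\subset V_{\sigma'}$.

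Label the new vertex of a facet by its direction $i$ and its endpoint $0$ or $1$. Number these labels and the vertices of $V$ by positive integers, so that $E$ becomes a subgroup of $S_\infty$. With the usual signs, $\sigma\otimes\tau\mapsto Y_{\sigma,\tau}$ is an equivariant chain map
$$
C=\bigoplus_\sigma\sigma\otimes C^{6-*}(V_\sigma,V_\sigma\cap\dot V)\longrightarrow\mathcal L_*.
$$
Here the differential of $C$ combines the coboundary with restriction to the facets of $\sigma$. The stabilizer of $\sigma\otimes\tau$ acts on $Y_{\sigma,\tau}$, which gives maps $F(C)\to\T_*(F)$ in degrees at most $9$. They are chain maps, since in an elementary Abelian group $t_v=0$ for every non-fixed vertex $v$. By naturality of the spectral sequence and of~\eqref{seq}, they commute with $\gamma$.

Put $L=C^{6-*}(\cone Y,Y)$. Let $\Lambda\subset C_*(\Theta)$ be the tensor product of the kernels of the augmentations $C_*(\Theta_i)\to\Z$. The formula $\sigma\otimes c\mapsto\sigma\otimes(u|_{V_\sigma})^*c$ defines an equivariant chain map $\Lambda\otimes L\to C$.

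The complex $\Lambda\otimes L$ has just one $E$-fixed basis element. It has degree $6$ and is the product of $\sum_I\pm I$ and the apex of $\cone Y$. Thus $H_6(D_3(\Lambda\otimes L))=D_3(E)$. The $E$-fixed basis elements of $C$ are the apexes of the fibres over the vertices $I$, and their spheres are triangulations of the $Y_I$. The map $u$ takes each of these apexes to the apex of $\cone Y$, which is the only fixed point. So an element $a\in D_3(E)$ goes to $\sum_I\pm(Y_I,E,a)\in\T_6(D_3)$. In view of~\eqref{alt}, the following proposition completes the proof of Theorem~\ref{ten}.

\begin{propos}\label{nonzero}
For large $p$, the map $\gamma:H_{10}((\Lambda\otimes L)_E)\to D_3(E)$ is nonzero.
\end{propos}

\subsection{Proof of Proposition~\ref{nonzero}}
By~\eqref{dim}, it suffices to show that the cokernel has dimension $O(p^2)$. The projection of $L$ onto $L_6=\Z$ factors our map as
\begin{equation}\label{fact}
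H_{10}((\Lambda\otimes L)_E)\longrightarrow H_4(\Lambda_E)\stackrel{\gamma}{\longrightarrow}D_3(E).
\end{equation}
The complex $\Lambda$ is the augmented chain complex, shifted up by one, of the join $J$ of the sets $E/P_1,\dots,E/P_k$. For a subgroup $H\subset E$, the set $J^H$ is the join of those $E/P_i$ for which $P_i\supset H$. It is either empty or $10$-connected.

The cokernel of the first map in~\eqref{fact} embeds in $H_9((\Lambda\otimes L_{\leqslant5})_E)$. The basis of $L_{\leqslant5}$ consists of $26$ orbits, whose stabilizers are proper coordinate subgroups $H$. So this homology group has a filtration whose quotients are subquotients of $26$ groups $\widetilde H_j(J/H)$ with $j\leqslant8$.

If $H=0$, these groups vanish. If $H$ is an axis, it acts freely, and they are reduced homology groups of $\Z/p$. If $H$ is a coordinate plane, the non-free set is a disjoint union of at most $p+1$ sets $J^{H'}$, where $H'\subset H$ is a line, and $H/H'$ acts freely on $J^{H'}$. In our range of degrees, $J/H$ therefore has the homology of $BH$ with at most $p+1$ mapping cylinders of maps $BH\to B(H/H')$ attached. In each case the groups have order $p^{O(p)}$. Hence so does the cokernel of the first map.

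The second map in~\eqref{fact} is the composite
$$
H_4(\Lambda_E)\stackrel{d^2}{\longrightarrow}H_2(D_1(\Lambda))\longrightarrow H_1(D_2(\Lambda))\longrightarrow H_0(D_3(\Lambda)).
$$
The spectral sequence with $E^1_{j,q}=H_q(E;\Lambda_j)$ converges to zero in low degrees, since $J$ is $10$-connected. So the cokernel of $d^2$ embeds in $E^2_{0,2}$. This is a quotient of $H_2(E;\Z)$ and has dimension at most $3$. The cokernel of the middle map embeds in
$$
H_1(M_1(\Lambda))=\bigoplus_{H\text{ a line}}H\otimes\widetilde H_0(J^H/E)=0.
$$
The cokernel of the last map embeds in $H_0(M_2(\Lambda))$. This is the sum of the spaces $D_2(P)$ over the planes with $J^P=\varnothing$, that is, over the non-generic planes. Its dimension is $3p(p-1)$.

Altogether, the cokernel of~\eqref{fact} has dimension $O(p^2)$, whereas $\dim D_3(E)$ grows at least as $p^3$. \qed

\end{document}
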